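\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tK}{\widetilde K}
\newcommand{\he}{\widehat\eta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\br}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\cp}{cap}

\begin{document}
\title[Limit laws for the vacant set]{Limit laws for the size of the vacant set of random walks on tori and vertex-transitive graphs}
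\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit law of the number of vertices left unvisited by one or more random walks on the torus $\Z_n^d$, $d\ge3$, at all diverging times at which its mean diverges. The limit is Gaussian for $d\ge4$. For $d=3$ it is a weighted sum of centered chi-square variables between time $n^2\log n$ and one third of the cover time, and Gaussian before and after. This answers a question of Dey and Kim, whose predicted central limit theorem fails in dimension three. On arbitrary vertex-transitive graphs, at times comparable to the mean hitting time, we show that a simple spectral condition is necessary and sufficient for a Gaussian limit. We also identify the limit process whenever the relaxation time is small compared with the hitting time.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mathsf G$ be a finite connected vertex-transitive graph with $N$ vertices, the main example being the torus $\Z_n^d$. Fix $\ell\ge1$ and run $\ell$ independent $\frac12$-lazy simple random walks $(X_{s,j})_{s\ge0}$, $1\le j\le\ell$, from independent uniform vertices. Let $V^{(\ell)}(t)$ be the number of vertices that no walk has visited by time $t$, and put
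\[
V^*(t):=\frac{V^{(\ell)}(t)-\E V^{(\ell)}(t)}{\sqrt{\var V^{(\ell)}(t)}}.
\]
Dey and Kim~\cite{DK} found the asymptotic variance on $\Z_n^d$ when $t/n^d$ has a positive finite limit. Its order is $n^4$, $n^4\log n$ and $n^d$ for $d=3$, $d=4$ and $d\ge5$, respectively. On the basis of simulations they suggested that $V^*(t)$ is asymptotically normal for every $d\ge3$, and they asked whether the process in time has a Gaussian limit. We show that both statements are true for $d\ge4$ and false for $d=3$.

Let $P$ be the transition matrix and $0<\lambda_1\le\dots\le\lambda_{N-1}\le1$ the nonzero eigenvalues of $I-P$. Define
\[
g(x,y):=\sum_{s\ge0}\bigl(P^s(x,y)-N^{-1}\bigr),\qquad g_0:=g(x,x),\qquad H:=Ng_0=\sum_i\lambda_i^{-1}.
\]
Thus $H$ is the mean hitting time of a vertex from a uniform start. The normalized Green's function $K:=g/g_0$ has nonzero eigenvalues $\mu_i:=1/(g_0\lambda_i)$. Set
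\[
\tK(x,y):=\frac{K(x,y)}{1+K(x,y)},\qquad \Theta^2:=\sum_{x,y}K(x,y)^2=\sum_i\mu_i^2,
\]
\begin{equation}\label{eq:v}
v(u):=\sum_{x,y}\bigl(e^{2u\tK(x,y)}-1\bigr)+u\Bigl(2\Theta^2-\frac N{g_0}\Bigr).
\end{equation}
For $d\ge3$, write $G$ for the Green's function of the lazy walk on $\Z^d$. On the torus $H\sim G(0)n^d$. Moreover $\Theta^2\sim\alpha_3n^4$ for $d=3$, $\Theta^2\sim\alpha_4n^4\log n$ for $d=4$, and $\Theta^2\asymp n^d$ for $d\ge5$, where
\[
\alpha_3:=\frac9{\pi^4G(0)^2}\sum_{w\in\Z^3\setminus\{0\}}|w|^{-4},\qquad \alpha_4:=\frac{32}{\pi^2G(0)^2}.
\]
Below, the $\xi$'s are independent standard normal variables and the $B$'s are independent standard Brownian motions. For $d=3$ we also put
\[
\alpha_3':=\frac{216}{\pi^2G(0)^3},\qquad
\chi:=\Bigl(2\sum_{w\in\Z^3\setminus\{0\}}|w|^{-4}\Bigr)^{-1/2}\sum_{w\in\Z^3\setminus\{0\}}\frac{\xi_w^2-1}{|w|^2}.
\]

\begin{thm}\label{thm:torus}
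Let $\mathsf G=\Z_n^d$ with $d\ge3$ fixed. Let $t=t_n$ satisfy $t\to\infty$ and $\E V^{(\ell)}(t)\to\infty$, and put $u:=\ell t/H$.
\begin{enumerate}
\item If $t/\Theta\to\infty$, then $\var V^{(\ell)}(t)\sim e^{-2u}v(u)$. If $t=O(\Theta)$, then $\var V^{(\ell)}(t)$ is asymptotic to $\ell$ times the variance of the size of the range of a $t$-step lazy walk on $\Z^d$.
\item If $d\ge4$, then $V^*(t)\Rightarrow\xi_0$.
\item If $d=3$ and
\[
\frac{2\alpha_3nu^2}{2\alpha_3nu^2+\alpha_3'u\log n+e^u-1}\longrightarrow p\in[0,1],
\]
then $V^*(t)\Rightarrow\sqrt p\,\chi+\sqrt{1-p}\,\xi_0$.
\end{enumerate}
\end{thm}

This is the whole range of times in which a continuous limit is possible. If either hypothesis fails, then $V^{(\ell)}(t)$ or $N-V^{(\ell)}(t)$ is a tight integer-valued variable along a subsequence.

\begin{rem}
In dimension three there are two transitions. The limit is normal for $t\ll n^2\log n$. It is $\chi$ when $t\gg n^2\log n$ and $u-\log n-2\log\log n\to-\infty$, which includes $t\asymp n^3$. It is normal again when $u-\log n-2\log\log n\to+\infty$. Covering occurs at $u\sim3\log n$. The skewness of $\chi$ is only about $0.35$, which may explain the appearance of the histograms in~\cite{DK}.
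\end{rem}

At times of order $H$ no lattice structure is needed. Define
\[
\cV(u):=e^u\Bigl(V^{(\ell)}(\lfloor uH/\ell\rfloor)-\E V^{(\ell)}(\lfloor uH/\ell\rfloor)\Bigr),\qquad u\ge0.
\]

\begin{thm}\label{thm:process}
Consider vertex-transitive graphs with $N\to\infty$ and $\lambda_1H\to\infty$. Then $\var\cV(u)\sim v(u)\asymp\Theta^2$ for each $u>0$. If in addition $\mu_i/\Theta\to b_i$ for every $i$ and $v(u)/\Theta^2\to\bar v(u)$ for every $u$, then in $D[0,\infty)$
\[
\frac{\cV(u)}\Theta\ \Rightarrow\ \sum_{i\ge1}b_i\bigl(B_i(u)^2-u\bigr)+B_0\Bigl(\bar v(u)-2u^2\sum_{i\ge1}b_i^2\Bigr).
\]
\end{thm}

The limits $b_i$ and $\bar v$ always exist along subsequences. It is part of the assertion that the argument of $B_0$ is continuous and nondecreasing. The theorem also covers the two-dimensional torus.

\begin{cor}\label{cor:torus}
On $\Z_n^d$ the following limits hold in $D[0,\infty)$:
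\begin{align*}
n^{-2}\log n\;\cV(u)&\Rightarrow\frac1{2\pi}\sum_{w\in\Z^2\setminus\{0\}}\frac{B_w(u)^2-u}{|w|^2}&&(d=2),\\
n^{-2}\,\cV(u)&\Rightarrow\frac3{\pi^2G(0)}\sum_{w\in\Z^3\setminus\{0\}}\frac{B_w(u)^2-u}{|w|^2}&&(d=3),\\
n^{-2}(\log n)^{-1/2}\,\cV(u)&\Rightarrow B_0(2\alpha_4u^2)&&(d=4),\\
n^{-d/2}\,\cV(u)&\Rightarrow B_0(v_d(u))&&(d\ge5).
\end{align*}
Here $v_d(u):=\sum_{x\in\Z^d}\bigl(e^{2uk_x/(1+k_x)}-1-2uk_x+2uk_x^2\bigr)-u/G(0)$ with $k_x:=G(x)/G(0)$.
\end{cor}

Our last result requires nothing beyond transitivity.

\begin{thm}\label{thm:iff}
Consider any sequence of finite connected vertex-transitive graphs with $N\to\infty$, and times $t\asymp H$. Then $V^*(t)\Rightarrow\xi_0$ if and only if
\begin{equation}\label{eq:crit}
\lambda_1^{-2}=o\Bigl(\sum_i\lambda_i^{-2}\Bigr).
\end{equation}
\end{thm}

Condition~\eqref{eq:crit} holds whenever $1/\lambda_1=o(\sqrt N)$. So it holds for hypercubes, for transitive expanders, and for the Cayley graph of the symmetric group generated by all transpositions.

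\subsection{Related Literature}
The closest earlier work is~\cite{DK}. It uses the generating functions of Brummelhuis and Hilhorst~\cite{BH} to compute variances and covariances, and it leaves the limit law open. Our $v$ reproduces its variance formulas, and our $v_d(u)$ equals $e^{2u}\nu_d(2u)$ in its notation. Miller~\cite{Mi} had found the same orders of variance for competing walks.

On $\Z^d$, the central limit theorem for the range is due to Jain and Orey~\cite{JO} for $d\ge5$ and to Jain and Pruitt~\cite{JP} for $d=3,4$. We use it for times $t=O(\Theta)$. Le Gall~\cite{LG} found a non-Gaussian limit for $d=2$. The limit $\chi$ is of the kind that Dobrushin and Major~\cite{DM} obtained for functionals of strongly correlated Gaussian fields.

Near the cover time of the torus, Belius~\cite{Bel} proved Poisson convergence of the vacant set. Miller and Sousi~\cite{MS}, and then Olesker-Taylor and Sousi~\cite{OS}, showed that the vacant set is close to a Bernoulli field in total variation at a sufficiently large fraction of the cover time. This gives normal fluctuations at such times. Pr\'evost, Rodriguez and Sousi~\cite{PRS} found the sharp threshold for such a comparison when a small change of density is allowed. Berestycki, Hermon and Teyssier~\cite{BHT} characterized Gumbel fluctuations of the cover time on transitive graphs of bounded degree.

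Two of our tools are classical. Lemma~\ref{lem:hit} is a form of the exponential approximation of Aldous and Brown~\cite{AB}, which is also central in~\cite{BHT}. The averaging of a quadratic variation by means of a corrector follows the perturbed test function method of~\cite{PSV}. What makes that method work here is the explicit corrector~\eqref{eq:psi}, which is unaffected when the walk visits a new vertex.

\subsection{Roadmap}
Section~\ref{sec:pre} fixes notation and states the estimates on hitting times. Section~\ref{sec:mart} approximates the size of the vacant set by a martingale and finds its limit, assuming two further lemmas. All the lemmas are proved in Section~\ref{sec:aux}, and the theorems are deduced in Section~\ref{sec:main}. Section~\ref{sec:disc} lists some remaining questions.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations and Conventions}
All limits are taken along the sequence of graphs. Implicit constants may depend on $\ell$, on $d$, and on other parameters that are held fixed. The letter $c$ denotes a small positive constant.

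For functions on the vertex set, $\la a,b\ra:=\sum_xa(x)b(x)$, and $\pi(a)$ is the average of $a$. We fix real orthogonal eigenfunctions $\phi_i$ for the $\lambda_i$, with $\la\phi_i,\phi_i\ra=N$.

A \emph{kernel} is a symmetric matrix that is invariant under the automorphisms of $\mathsf G$. For a kernel $D$, we write $Db$ for its action on a function and $\sum D$ for the sum of its entries. We write $\|D\|_1$ for its absolute row sum, which bounds its norm on $\ell^2$ and on $\ell^\infty$. Expressions such as $K^2$, $|K|$ and $DD'$ are entrywise, except that products with $P$ or $I-P$ are matrix products. Finally,
\[
\lambda:=1/H,\qquad\rho:=1-\lambda,\qquad\delta:=\Theta/N,\qquad S:=\Theta^2/N=\delta\Theta\ge1.
\]

\subsection{Green's Function}
Let $L(x,y):=N^{-1}\sum_zK(x,z)K(z,y)$, and write $K_x:=K(x,\cdot)$ and $L_x:=L(x,\cdot)$. We have $K1=L1=0$, $|K|\le1$, $|L|\le L(x,x)=\delta^2$, $\|K\|_1\le\Theta$, and
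\begin{equation}\label{eq:green}
(I-P)K_x=g_0^{-1}\ind_{\{x\}}-\lambda,\qquad(I-P)L_x=\lambda K_x.
\end{equation}
Since $\sum\mu_i=N$, we have $(\mu_1/N)^2\le\delta^2\le\mu_1/N=1/(\lambda_1H)$. Hence $\lambda_1H\to\infty$ if and only if $\delta\to0$. Laziness gives $\sum\lambda_i\le N/2$, so $g_0\ge2(1-1/N)^2$. In particular $\lambda\le1/N\le\delta^2$ for large $N$.

For an integer $T\ge1$ let $K_T:=P^TK$. Both $K_T$ and $K-K_T=g_0^{-1}\sum_{s<T}(P^s-N^{-1})$ are positive semidefinite, and
\[
|K_T|\le\theta(T):=K_T(x,x)=N^{-1}\sum_i\mu_i(1-\lambda_i)^T\le g_0S/T.
\]
Also $K-K_T\ge-T/H$. Taking $T=\lceil\delta H\rceil$ shows that
\begin{equation}\label{eq:lower}
K\ge-3\delta.
\end{equation}
The same lower bound then holds for every $K_T$. Therefore, for $T\le2\delta H$,
\begin{equation}\label{eq:near}
|K-K_T|\le|K|+3\delta,\qquad\|K-K_T\|_1\le2T/g_0.
\end{equation}

Now let $\mathsf G=\Z_n^d$ with $d\ge3$. The eigenvalues are $d^{-1}\sum_j\sin^2(\pi w_j/n)$ for $w\ne0$, so $\lambda_i\asymp(i/N)^{2/d}$. The transition probabilities on $\Z^d$ satisfy $p_s(x)\lesssim(s+1)^{-d/2}e^{-c|x|^2/(s+1)}$; see~\cite{LL}. It follows that, for $x\in[-n/2,n/2]^d$,
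\begin{equation}\label{eq:heat}
\sum_{w\ne0}p_s(x+nw)\lesssim N^{-1},\qquad P^s(0,x)\lesssim(s+1)^{-d/2}+N^{-1}.
\end{equation}
Summing over $s\le n^2$, and using the eigenvalues for $s>n^2$, we get
\begin{equation}\label{eq:gG}
g(0,x)=G(x)+O(n^{2-d}).
\end{equation}
The eigenvalues also give $\theta(T)\lesssim T^{1-d/2}$. Recall that $G(x)\asymp(1+|x|)^{2-d}$, that $G(x)\le(1-c)G(0)$ for $x\neq0$, and that $G(x)\sim3/(\pi|x|)$ when $d=3$. In particular $\sum|K|^3\asymp N\log n$ for $d=3$.

\subsection{Hitting Times}
Let $\tau(A)$ be the hitting time of $A$ by one walk with a uniform start.

\begin{lem}\label{lem:hit}
Let $\delta$ be sufficiently small and $1\le|A|\le4$. There is a unique function $e_A$ supported on $A$ with $Ke_A=1$ on $A$. It is nonnegative, $\cp(A):=\la1,e_A\ra$ lies in $[1,8]$, and for all $s\ge0$
\[
\pr(\tau(A)>s)=\exp\bigl(-\lambda s\cp(A)+O(\delta^2(1+\lambda s))\bigr).
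\]
In particular $\cp\{x,y\}=2-2\tK(x,y)$, also when $x=y$.
\end{lem}

We merge the $\ell$ trajectories into one sequence $X_0,\dots,X_t$, by a deterministic rule that keeps the order within each trajectory. From here to the end of Section~\ref{sec:aux}, $t$ is the length of this sequence. Call $s$ a \emph{switch} if $X_s$ and $X_{s+1}$ belong to different walks. We assume that the number of switches is bounded. Let $(\mathcal F_s)$ be the natural filtration and $\eta_s$ the indicator of the complement of $\{X_0,\dots,X_s\}$. Put
\[
V_s:=\la1,\eta_s\ra,\qquad\he_s:=\rho^{-s}\eta_s,\qquad u_s:=\lambda s,\qquad u:=\lambda t,\qquad\sigma^2:=v(u).
\]
We work in one of three regimes.
\begin{itemize}
\item \emph{Early}: $\mathsf G=\Z_n^d$, $d\ge3$, $u\to0$ and $u/\delta\to\infty$.
\item \emph{Middle}: $\mathsf G$ is arbitrary, $\delta\to0$, and $u$ has a limit in $(0,\infty)$.
\item \emph{Late}: $\mathsf G=\Z_n^d$, $d\ge3$, $u\to\infty$ and $Ne^{-u}\to\infty$.
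\end{itemize}
In all three, $\delta=o(u\wedge1)$ and $u\delta\to0$. An early or late sequence is called \emph{critical} if $d=4$ and $(\log n)^{-2}\le u\le(\log\log n)^2$. By passing to a subsequence, we assume that this holds for all $n$ or for none.

Applying Lemma~\ref{lem:hit} to each walk gives, for $s\le t$,
\begin{equation}\label{eq:two}
\begin{split}
\E\he_s(x)&=1+O(\delta^2(1+u_s)),\\
\E\he_s(x)\he_s(y)&=e^{2u_s\tK(x,y)}\bigl(1+O(\delta^2(1+u_s))\bigr).
\end{split}
\end{equation}
Let $\Sigma_s(x,y):=\E(\he_s(x)-1)(\he_s(y)-1)$. On the entries with $u_sK\le1$ we get
\begin{equation}\label{eq:Sigma}
\Sigma_s=2u_sK+O\bigl((1+u_s)(u_sK^2+\delta^2)\bigr).
\end{equation}
The other entries are controlled by $\cE_s:=\sum e^{2u_s\tK}\ind_{\{u_sK>1\}}$. This vanishes in the early regime and is $O(\Theta^2)$ in the middle one. In the late regime each row has $O(u_s^3)$ such entries, and $2\tK\le1-c$ off the diagonal. Hence $\cE_s\lesssim Ne^{u_s}$, and the off-diagonal part of $\cE_s$ is $O(Ne^{(1-c)u_s})$. Define
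\[
r_s:=(1+u_s)^2S+\cE_s/N,\qquad q_s:=(u_s+\delta)\Theta^2+\cE_s.
\]
Then $\|\Sigma_s-2u_sK\|_1\lesssim r_s$ and $\sum|K\Sigma_s|\lesssim q_s$. Consequently
\begin{gather}
\E(\rho^{-s}V_s-N)^2\lesssim Nr_s,\qquad N^{-1}\E\la\phi_i,\he_s\ra^2=2u_s\mu_i+O(r_s),\label{eq:modes}\\
\E\la a(\he_s-1),K(a(\he_s-1))\ra\lesssim\|a\|_\infty^2\,q_s.\label{eq:energy}
\end{gather}
The constants in~\eqref{eq:modes} do not depend on $i$. We need one estimate involving four points.

\begin{lem}\label{lem:four}
If $D$ is a kernel with bounded entries, then, uniformly in $s\le t$,
\[
\bigl(\var\la\eta_s,D\eta_s\ra\bigr)^{1/2}\lesssim\|D\|_1\Theta+\sqrt\delta\,\Theta^2.
\]
\end{lem}

The next lemma describes the size of $\sigma$ and selects a time $T$ that separates short from long scales.

\begin{lem}\label{lem:scale}
In each regime,
\begin{equation}\label{eq:sigma}
\sigma^2\gtrsim u^2\Theta^2+u\sum|K|^3+N(e^u-1),
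\end{equation}
$\lambda\sum_{s\le t}q_s\lesssim\sigma^2$, and $\max_{s\le t}r_s=o(\sigma)$. In the middle regime $\sigma\asymp\Theta$. Moreover $\lambda\sum_{s<t}|v'(u_s)|\lesssim\sigma^2$, and $\lambda\sum_{r<s}v'(u_r)=v(u_s)+o(\sigma^2)$ uniformly in $s\le t$.

Pass to a subsequence along which $\beta_i:=\lim u\mu_i/\sigma$ exists for all $i$. Then there is an integer $T\le2\delta H$ such that:
\begin{itemize}
\item[(T1)] $\theta(T)\to0$ and $\theta(T)u(1+u)^2\Theta^2=o(\sigma^2)$;
\item[(T2)] $T/g_0=o(e^{-u}\sigma)$, except in the early regime with $d=3$;
\item[(T3)] $T\lambda_i\to0$ if $\beta_i>0$, and $\limsup u^2\sigma^{-2}\sum_i\mu_i^2(1-\lambda_i)^T\le\sum_i\beta_i^2$.
\end{itemize}
\end{lem}

\section{Martingale expansion}\label{sec:mart}
The following proposition contains the core of all three theorems.

\begin{prop}\label{prop:main}
In each regime, $\var(\rho^{-t}V_t)\sim\sigma^2$ and
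\[
\frac{\rho^{-t}(V_t-\E V_t)}\sigma\Rightarrow\sum_i\beta_i(\xi_i^2-1)+\Bigl(1-2\sum_i\beta_i^2\Bigr)^{1/2}\xi_0.
\]
In the middle regime, suppose also that $v(ru)/\sigma^2\to\widehat v(r)$ for $r\in[0,1]$. Then $\rho^{-s}(V_s-\E V_s)/\sigma$, evaluated at $s=\lfloor rt\rfloor$, converges in $D[0,1]$ to
\[
\sum_i\beta_i(B_i(r)^2-r)+B_0\Bigl(\widehat v(r)-2r^2\sum_i\beta_i^2\Bigr).
\]
\end{prop}

\subsection{Two Identities}
For a sequence of functions $y=(y_s)_{s\le t}$, write
\[
\|y\|_*:=\max_{s\le t}\|y_s\|_\infty+\lambda\sum_{s\le t}\|y_s\|_\infty.
\]
Given a function $a$, put $F^a_s:=K(a\he_s)$. Define a martingale $M^a$ by $M^a_0=0$ and
\[
M^a_{s+1}-M^a_s:=-\rho^{-1}\bigl(F^a_s(X_{s+1})-PF^a_s(X_s)\bigr),
\]
except that the increment is zero at a switch. Consider
\[
W_s:=\sum_xa(x)\he_s(x)\bigl(1-K(x,X_s)\bigr)=\la a,\he_s\ra-F^a_s(X_s).
\]
The last factor vanishes at $x=X_s$, so $W_{s+1}=\rho^{-1}(\la a,\he_s\ra-F^a_s(X_{s+1}))$. Since $\eta_s(X_s)=0$, \eqref{eq:green} gives $PF^a_s(X_s)=F^a_s(X_s)+\lambda\la a,\he_s\ra$. Hence
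\[
W_{s+1}-W_s=-\rho^{-1}\bigl(F^a_s(X_{s+1})-PF^a_s(X_s)\bigr)-\lambda\rho^{-1}F^a_s(X_s).
\]
Summing over $s$, we obtain
\begin{equation}\label{eq:approx}
\max_{s\le t}\bigl|\la a,\he_s\ra-\la a,1\ra-M^a_s\bigr|\lesssim\|a\|_\infty+\|F^a\|_*.
\end{equation}

Write $\br{\cdot,\cdot}$ for the predictable covariation, and let $\Gamma(f,f'):=P(ff')-(Pf)(Pf')$. Away from switches, the increment of $\br{M^a,M^{a'}}$ is $\rho^{-2}\Gamma(F^a_s,F^{a'}_s)(X_s)$. To average it, define the kernels
\[
J:=\frac{K+\delta^2+L}{1+K},\qquad C:=2J-\lambda,
\]
and the functions
\begin{equation}\label{eq:psi}
\psi_{xy}:=K_xK_y+L_x+L_y-J(x,y)(K_x+K_y).
\end{equation}
By the choice of $J$, the function $\psi_{xy}$ vanishes at $x$ and at $y$. Outside $\{x,y\}$, \eqref{eq:green} gives
\begin{align*}
(P-I)\psi_{xy}&=\Gamma(K_x,K_y)+\lambda(K_x+K_y)+\lambda^2-\lambda(K_x+K_y)-2\lambda J(x,y)\\
&=\Gamma(K_x,K_y)-\lambda C(x,y).
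\end{align*}
Now set
\[
Z^{a,a'}_s:=\sum_{x,y}a(x)\he_s(x)\,a'(y)\he_s(y)\,\psi_{xy},\qquad Q_s(a,a'):=\la a\he_s,C(a'\he_s)\ra.
\]
The two properties of $\psi_{xy}$ yield
\begin{equation}\label{eq:Z}
\begin{split}
Z^{a,a'}_{s+1}(X_{s+1})&=\rho^{-2}Z^{a,a'}_s(X_{s+1}),\\
(P-I)Z^{a,a'}_s(X_s)&=\Gamma(F^a_s,F^{a'}_s)(X_s)-\lambda Q_s(a,a').
\end{split}
\end{equation}

\subsection{Test Functions}
Let $\cI:=\{i:\beta_i>0\}$ and $\cI_k:=\cI\cap[1,k]$. For $i\in\cI$ put $\sigma_i^2:=2uN\mu_i$. By~\eqref{eq:sigma}, such an index has $\mu_i\asymp\Theta$ and $\sigma\asymp u\Theta$. Thus $\sigma_i^2\asymp uN\Theta$, and
\begin{equation}\label{eq:sigmai}
\sigma+\Theta=o(\sigma_i).
\end{equation}
The multiplicity of $\mu_i$ is at most $\Theta^2/\mu_i^2=O(1)$. By transitivity it bounds $\|\phi_i\|_\infty^2$, so $\phi_i$ is bounded. We use the test functions
\[
a_0:=1/\sigma,\qquad a_i:=\phi_i/\sigma_i\quad(i\in\cI),
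\]
and write $M_i(s):=M^{a_i}_s$ and $m_i(s):=\la a_i,\he_s\ra$. By~\eqref{eq:modes} and $r_s=o(\sigma)$,
\begin{equation}\label{eq:mi}
\E m_i(s)^2=s/t+o(1)\quad\text{uniformly in }s\le t,\qquad i\in\cI.
\end{equation}

\begin{lem}\label{lem:small}
For $i,j\in\{0\}\cup\cI$ we have $\E\|F^{a_i}\|_*^2\to0$ and $\E\|Z^{a_i,a_j}\|_*\to0$.
\end{lem}

\begin{lem}\label{lem:Q}
For $i,j\in\cI$,
\[
\E\sum_{s<t}\Bigl|\lambda Q_s(a_i,a_j)-\frac{\ind_{\{i=j\}}}t\Bigr|\to0,\qquad
\E\sum_{s<t}\Bigl|\lambda Q_s(a_0,a_i)-\frac{2\beta_im_i(s)}t\Bigr|\to0.
\]
Moreover,
\[
\lim_{k\to\infty}\limsup_{N\to\infty}\E\sum_{s<t}\Bigl|\lambda Q_s(a_0,a_0)-\frac{\lambda v'(u_s)}{\sigma^2}-\frac4t\sum_{i\in\cI_k}\beta_i^2\Bigl(m_i(s)^2-\frac st\Bigr)\Bigr|=0.
\]
\end{lem}

\subsection{Proof of Proposition~\ref{prop:main}}
\emph{Step 1: the covariations.} Fix $i,j\in\{0\}\cup\cI$. Write $Z=Z^{a_i,a_j}$, $Q_s=Q_s(a_i,a_j)$ and $\zeta_s=Z_s(X_s)$. Lemma~\ref{lem:Q} gives $\lambda\sum_s\E|Q_s|=O(1)$. By~\eqref{eq:Z}, the compensator of $\zeta$ is
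\[
\mathcal A_s=\br{M_i,M_j}_s-\lambda\sum_{r<s}Q_r+\mathcal A'_s,
\]
where the total variation of $\mathcal A'$ is at most a constant times
\[
\|Z\|_*+\|F^{a_i}\|_*\|F^{a_j}\|_*+\lambda^2\sum_s|Q_s|.
\]
This bound includes the switches, at which the second line of~\eqref{eq:Z} controls $\lambda|Q_s|$. Its expectation tends to zero by Lemma~\ref{lem:small}.

Taking expectations with $i=j$ shows that $\E\br{M_i,M_i}_t=\lambda\sum_s\E Q_s+o(1)=O(1)$. For $i=j=0$ the right side tends to $1$, by Lemmas~\ref{lem:scale} and~\ref{lem:Q} and by~\eqref{eq:mi}. Together with~\eqref{eq:approx} and Lemma~\ref{lem:small}, this proves $\var(\rho^{-t}V_t)\sim\sigma^2$.

It also follows that, for all $i$ and $j$, the expected total variation of $\mathcal A$ is bounded. Fix $\eps>0$. Let $\varsigma$ be the first $s$ with $\rho^{-2}\|Z_s\|_\infty>\eps$, or $t$ if there is none. Then $\pr(\varsigma<t)\to0$. For $s<\varsigma$, \eqref{eq:Z} shows that $|\zeta_s|\le\eps$ and $|\zeta_{s+1}|\le\eps$. Hence
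\[
\E\sum_{s<\varsigma}(\zeta_{s+1}-\zeta_s)^2=\E(\zeta_\varsigma^2-\zeta_0^2)-2\E\sum_{s<\varsigma}\zeta_s(\mathcal A_{s+1}-\mathcal A_s)\le\eps^2+O(\eps).
\]
The left side bounds the second moment of the martingale $\zeta-\zeta_0-\mathcal A$ stopped at $\varsigma$. Since $\eps$ is arbitrary, Doob's inequality gives $\max_s|\mathcal A_s|\to0$ in probability. Therefore
\begin{equation}\label{eq:bracket}
\max_{s\le t}\Bigl|\br{M_i,M_j}_s-\lambda\sum_{r<s}Q_r(a_i,a_j)\Bigr|\to0\quad\text{in probability.}
\end{equation}

\emph{Step 2: the limit.} We use the martingale central limit theorem in the following form; see \cite[Corollary~3.1]{HH} and \cite[Theorem~VIII.3.33]{JS}. Take finitely many martingales started at zero, whose increments have predictable bounds with maximum tending to zero in probability. If their terminal covariations converge in probability to constants, then their terminal values are asymptotically jointly normal with that covariance. If the covariations at time $\lfloor rt\rfloor$ converge in probability to continuous deterministic functions of $r$, then the processes converge to the corresponding continuous Gaussian martingale.

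The increments of $M_i$ are bounded by $4\|F^{a_i}_s\|_\infty$. So~\eqref{eq:bracket} and Lemma~\ref{lem:Q} show that the processes $M_i(\lfloor rt\rfloor)$, $i\in\cI$, converge to independent Brownian motions. Their quadratic variations $[M_i]_s$ are uniformly $s/t+o(1)$ in probability. By~\eqref{eq:approx}, we may replace $m_i$ by $M_i$ in the resulting formulas for the covariations. Define the martingale
\begin{align*}
U^k_s&:=M_0(s)-2\sum_{i\in\cI_k}\beta_i\sum_{r<s}M_i(r)\bigl(M_i(r+1)-M_i(r)\bigr)\\
&\phantom{:}=M_0(s)-\sum_{i\in\cI_k}\beta_i\bigl(M_i(s)^2-[M_i]_s\bigr).
\end{align*}
The errors in~\eqref{eq:bracket} are uniformly small and have tight total variation. They remain small when integrated against $M_i$ or $M_iM_j$, because these processes are tight with continuous limits and can be approximated uniformly by step functions. Hence $\br{U^k,M_j}_s\to0$ uniformly in probability for $j\in\cI_k$.

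In $\br{U^k,U^k}_s$, the random term $t^{-1}\sum_{r<s}M_i(r)^2$ has coefficient $(4-8+4)\beta_i^2=0$. Therefore
\[
\max_{s\le t}\Bigl|\br{U^k,U^k}_s-\frac{v(u_s)}{\sigma^2}+2\Bigl(\frac st\Bigr)^2\sum_{i\in\cI_k}\beta_i^2\Bigr|\to0
\]
in probability, as $N\to\infty$ and then $k\to\infty$.

Let $k_N\to\infty$ sufficiently slowly. The martingale central limit theorem then applies to $U^{k_N}$ together with any fixed finite set of the $M_i$, $i\in\cI$. The limit of $U^{k_N}_t$ is normal with variance $1-2\sum\beta_i^2$ and is independent of the limits of the $M_i$. For fixed $k<k'$, the process $U^k-U^{k'}$ converges to $\sum_{k<i\le k'}\beta_i(B_i(r)^2-r)$. The supremum of this limit has second moment at most $8\sum_{i>k}\beta_i^2$. So, for $k_N$ growing slowly enough, $U^k-U^{k_N}$ is uniformly negligible as $N\to\infty$ and then $k\to\infty$. This identifies the limit of $M_0(t)$, and~\eqref{eq:approx} transfers it to $V_t$.

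In the middle regime $|v'|\lesssim\sigma^2$ on $[0,u]$. Thus $\widehat v$ is continuous, and the functional form of the same argument gives the last assertion.\qed

\section{Proofs of Auxiliary Results}\label{sec:aux}
\subsection{Proof of Lemma~\ref{lem:hit}}
Put $\lambda_A:=1/\E\tau(A)$, $h(z):=\lambda_A\E_z\tau(A)$ and $e_A:=g_0(\lambda_A-(I-P)h)$. Then $e_A$ vanishes off $A$, is positive on $A$, and has total mass $\cp(A)=H\lambda_A$. Since $\pi(h)=1$, we have $Ke_A=1-h$, which equals $1$ on $A$. Uniqueness holds because $K$ is positive definite on functions supported on $A$. By~\eqref{eq:lower}, $e_A(x)-3\delta\cp(A)\le1\le\cp(A)$ for $x\in A$. This gives $1\le\cp(A)\le8$. The formula for two points follows by solving $Ke_A=1$ on $A$.

The spectral theorem for $I-P$ restricted to $A^c$ gives a positive measure $\nu_A$ on $(0,1]$, of mass $1-|A|/N$, such that
\begin{equation}\label{eq:mix}
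\begin{gathered}
\pr(\tau(A)>s)=\int(1-\gamma)^s\,d\nu_A(\gamma),\\
\int\frac{\lambda_A}\gamma\,d\nu_A=1,\qquad\int\frac{\lambda_A^2}{\gamma^2}\,d\nu_A=\pi(h^2)\le1+\cp(A)^2\delta^2.
\end{gathered}
\end{equation}
Thus $\int(\lambda_A/\gamma-1)^2d\nu_A=O(\delta^2)$. By Cauchy interlacing, all eigenvalues of the restriction except the smallest, $\gamma_1$, are at least $\lambda_1$. For these eigenvalues $\lambda_A/\gamma\le8\mu_1/N\le8\delta$, so their total mass is $O(\delta^2)$. It follows that $\gamma_1$ has mass $1+O(\delta^2)$ and that $\gamma_1=\lambda_A(1+O(\delta^2))$. The other eigenvalues contribute $O(\delta^2)(1-\gamma_1)^s$ to the tail. Since $\lambda_A=O(\delta^2)$, the lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem:four}}
Let $A=\{x,y\}$ and $A'=\{x',y'\}$. Let $k$ be the maximum of $|K|$ on $A\times A'$, and put $\Delta:=\cp(A)+\cp(A')-\cp(A\cup A')$. We claim that $\Delta=O(k)$, and that
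\begin{equation}\label{eq:cap}
\Delta=2\la e_A,Ke_{A'}\ra+O(k^2)\qquad\text{if }K(x,y)\le\tfrac12\text{ and }K(x',y')\le\tfrac12.
\end{equation}
If the sets meet, then $k=1$ and there is nothing to prove. Otherwise, note that $\cp(A)$ is the maximum of $2\la1,e\ra-\la e,Ke\ra$ over $e$ supported on $A$. Writing $\|e\|_K^2=\la e,Ke\ra$, we get
\[
\Delta=\min_{e,e'}\bigl\{\|e-e_A\|_K^2+\|e'-e_{A'}\|_K^2+2\la e,Ke'\ra\bigr\},
\]
where $e$ and $e'$ are supported on $A$ and $A'$. The minimizer is given by $e_{A\cup A'}$, so it is bounded. This implies $\Delta=O(k)$. Under the condition in~\eqref{eq:cap}, $\|\cdot\|_K$ dominates a constant times the Euclidean norm on both sets. Completing the square then proves~\eqref{eq:cap}.

By Lemma~\ref{lem:hit} and Taylor's formula, with constants independent of $s$,
\[
\cov\bigl(\eta_s(x)\eta_s(y),\eta_s(x')\eta_s(y')\bigr)=u_se^{-u_s(\cp(A)+\cp(A'))}\Delta+O(k^2+\delta^2).
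\]
Split $D=D'+D''$ with $D'':=D\ind_{\{K>1/2\}}$, so that $\|D''\|_1\lesssim S$. The bound $\Delta=O(k)$ gives
\[
\var\la\eta_s,D''\eta_s\ra\lesssim S^2\sum(|K|+\delta^2)\lesssim S^2N\Theta=\delta\Theta^4.
\]
For $D'$ we use~\eqref{eq:cap}. The linear terms add up to $2u_s\la\omega,K\omega\ra$, where
\[
\omega:=\sum_{x,y}D'(x,y)e^{-u_s\cp\{x,y\}}e_{\{x,y\}}.
\]
This function is invariant under automorphisms, hence constant, and so $K\omega=0$. The remaining terms add up to $O(\|D\|_1^2\Theta^2)$.\qed

\subsection{Proof of Lemma~\ref{lem:scale}}
Since $\tK=K-K^2+K^3/(1+K)$ and $\sum K=0$,
\begin{equation}\label{eq:v2}
v(u)=\sum\bigl(e^{2u\tK}-1-2u\tK\bigr)+uv'(0),\qquad v'(0)=2\sum\frac{K^3}{1+K}-\frac N{g_0}.
\end{equation}
The first sum is at least $cu^2\Theta^2$ and at least $N(e^u-1-u)$. The diagonal contributes $N$ to $2\sum K^3/(1+K)$, while $N/g_0\le2N/3$. So~\eqref{eq:lower} gives $v'(0)\ge c\sum|K|^3-O(\delta\Theta^2)$. As $\delta=o(u)$, we obtain~\eqref{eq:sigma}. The bounds on $q_s$ and $r_s$ follow from it, and so does $\sigma\asymp\Theta$ in the middle regime.

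The function $v$ is convex, $v'(0)\ge-O(\delta\Theta^2)$, and $\lambda(v'(u)-v'(0))\lesssim\lambda(u\Theta^2+\cE_t)=o(\sigma^2)$. This gives the two assertions about $v'$. It remains to choose $T$.

\emph{Middle regime.} Take $T=\lceil\eps g_0\Theta\rceil$, so that $\theta(T)\le\delta/\eps$. For fixed $\eps$,
\[
\sum_{i>k}\mu_i^2(1-\lambda_i)^T\le\sum_{i>k}\frac{\mu_i^3}{\eps\Theta}\le\frac{\Theta^2}{\eps\sqrt k}.
\]
So the second part of (T3) holds for each fixed $\eps$. Letting $\eps\to0$ slowly gives (T1)--(T3).

\emph{Critical sequences.} Take $T=\lceil n^2e^{-\sqrt{\log n}}\rceil$. Then $\theta(T)\lesssim1/T$, and $e^{-u}\sigma\gtrsim e^{-u}u\Theta\gg T$. All the $\beta_i$ vanish, and $\sum_i\mu_i^2(1-\lambda_i)^T\lesssim N\log(n^2/T)=o(\Theta^2)$.

\emph{Other early sequences.} For $d=3$ take $T=\lceil n^2(\log n)^{-3/2}\rceil$. Then
\[
\theta(T)u\Theta^2\lesssim uN(\log n)^{3/4}=o\Bigl(u\sum|K|^3\Bigr).
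\]
For $d\ge4$ take $T=\lceil\log^2n\rceil$. Then $\theta(T)S\to0$, and $\sigma^2\gtrsim uN\ge\sqrt N$.

\emph{Other late sequences.} Take $T=\lceil\min\{u^3,(Ne^{-u})^{1/4}\}\rceil$. Then $T\to\infty$, and (T2) follows from $e^{-u}\sigma\gtrsim(Ne^{-u})^{1/2}$. If the minimum is $u^3$, then $u\theta(T)\to0$. Otherwise $e^u\ge Nu^{-12}$, and $u^3\Theta^2=o(Ne^u)$. Either way (T1) holds.

Finally we check (T3) in the last two cases. For $d=3$ we have $T=o(n^2)$ and $\sum_{i>k}\mu_i^2\lesssim k^{-1/3}\Theta^2$. For $d\ge4$, \eqref{eq:sigma} gives $u^2\Theta^2=o(\sigma^2)$, because the sequence is not critical.\qed

\subsection{Proof of Lemma~\ref{lem:small}}
Write $\kappa_s:=\|K\eta_s\|_\infty$ and $f_s:=1-\eta_s$.

\emph{Step 1: a fixed time.} The Cauchy--Schwarz inequality for the form $K_T$ gives $\|K_T\he_s\|_\infty^2\le\theta(T)\la\he_s,K\he_s\ra$. Together with~\eqref{eq:near} and~\eqref{eq:energy}, this yields
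\begin{equation}\label{eq:kappa}
\E(\rho^{-s}\kappa_s)^2\lesssim e^{2u_s}(T/g_0)^2+\theta(T)q_s.
\end{equation}
In the early and middle regimes, (T1) and (T2) now give $\E\kappa_s^2=o(\sigma^2)$ uniformly in $s$, except in the early regime with $d=3$.

In that case we need a better bound on $(K-K_T)\eta_s=-(K-K_T)f_s$. With $G_T:=\sum_{m<T}P^m$,
\[
|(K-K_T)f_s(z)|\le\sum_{j\le\ell}\sum_{r\le t}G_T(z,X_{r,j})+O(uT).
\]
By~\eqref{eq:heat}, each inner sum has mean $O(\sqrt T+uT)$ from every starting point. By the Markov property at ordered times, its $p$-th moment is at most $p!$ times the $p$-th power of this bound. Taking $p=\lceil\log N\rceil$, we see that the maximum over $z$ has $L^2$ norm at most of order
\[
(\sqrt T+uT)\log n\lesssim n(\log n)^{1/4}+un^2(\log n)^{-1/2}.
\]
This is $o(\sigma)$, because $\sigma\gtrsim n\sqrt{\log n}+un^2$. So $\E\kappa_s^2=o(\sigma^2)$ in this case too.

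\emph{Step 2: the early and middle regimes.} By~\eqref{eq:lower}, the function $K\eta_s+3\delta V_s$ is pointwise nonincreasing in $s$. For fixed $m$ and $s_j:=\lfloor jt/m\rfloor$, we therefore have
\[
\kappa:=\max_{s\le t}\kappa_s\le\max_j\kappa_{s_j}+3\delta\max_j(V_{s_j}-V_{s_{j+1}}).
\]
By~\eqref{eq:modes}, $V_s=N\rho^s+O(\Theta)$ in $L^2$. So the last term has $L^2$ norm $O(u\Theta/m+mS)$, which is $O(\sigma/m)+o(\sigma)$. Since $m$ is arbitrary,
\begin{equation}\label{eq:sup}
\E\kappa^2=o(\sigma^2).
\end{equation}
Also $\|F^{\phi_i}_s\|_\infty\lesssim\Theta=o(\sigma_i)$. This proves the first assertion.

Put $\kappa':=\kappa+\delta(N-V_t)$, so that $\E\kappa'^2\lesssim\sigma^2$. Since $|K|\le K+6\delta$, the functions $|K|f_s$ and $|K|\,|\eta_s-\pi(\eta_s)|$ are $O(\kappa')$ at every vertex. Let $R':=J-K$. Then $|R'|\lesssim K^2+\delta^2$ and $\|R'\|_1\lesssim S$. For any functions $b$ and $b'$,
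\begin{equation}\label{eq:Y}
\begin{gathered}
\sum_{x,y}b(x)b'(y)\psi_{xy}=(Kb)(Kb')-Y(b,b')-Y(b',b),\\
Y(b,b'):=K\bigl((b-\pi(b))\,Kb'\bigr)+K(b\,R'b').
\end{gathered}
\end{equation}
Taking $b$ and $b'$ among $\eta_s$, $\phi_i\eta_s$ and $\phi_j\eta_s$, we get
\begin{gather*}
\|Z^{\phi_i,\phi_j}_s\|_\infty\lesssim\Theta^2,\qquad\|Z^{1,\phi_i}_s\|_\infty\lesssim\Theta(\kappa'+S),\\
\|Z^{1,1}_s\|_\infty\lesssim\kappa\kappa'+\|K(\eta_sR'\eta_s)\|_\infty.
\end{gather*}
The first two bounds suffice, by~\eqref{eq:sigmai} and $S=o(\sigma)$. In the middle regime the last norm is $O(\Theta S)=o(\sigma^2)$. In the early regime the graph is a torus, so kernels commute as operators. If $d'=O(S)$ is the row sum of $R'$, then
\[
K(\eta_sR'\eta_s)=d'K\eta_s-R'(Kf_s)+K(f_sR'f_s)=O(S\kappa').
\]
This bound also has mean $o(\sigma^2)$.

\emph{Step 3: the late regime.} Let $\kappa_s^+:=\|(K+3\delta)\eta_s\|_\infty$. This is nonincreasing in $s$, and
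\[
3\delta V_s\le\kappa_s^+\le\kappa_s+3\delta V_s,\qquad|K|\eta_s\le2\kappa^+_s.
\]
By~\eqref{eq:modes}, $\E(\delta\rho^{-s}V_s)^2\lesssim\Theta^2$. Apply this and~\eqref{eq:kappa} at the times $s=\lfloor jH\rfloor$, $0\le j\le u$, and sum over $j$. By monotonicity,
\[
\E\bigl\|(\rho^{-s}\kappa_s^+)^2\bigr\|_*\lesssim e^{2u}T^2+\theta(T)\sigma^2+u\Theta^2=o(\sigma^2).
\]
Since $|J|\lesssim|K|+\delta^2$ and $|L|\le\delta^2$, the definition~\eqref{eq:psi} gives $\|Z^{a,a'}_s\|_\infty\lesssim(\rho^{-s}\kappa_s^+)^2$ for bounded $a$ and $a'$. This proves the assertion about $Z$. It also bounds the maximum in $\|F^{a_i}\|_*$, because $\|F^a_s\|_\infty\lesssim\rho^{-s}\kappa_s^+$.

For the sum in $\|F^{a_0}\|_*$, Minkowski's inequality, \eqref{eq:kappa}, (T1) and (T2) give
\[
\Bigl\|\lambda\sum_s\rho^{-s}\kappa_s\Bigr\|_{L^2}\lesssim e^uT+\theta(T)^{1/2}(u^{3/2}\Theta+\sigma)=o(\sigma).
\]
Replacing $\kappa_s$ by $\kappa_s^+$ adds $O(u\Theta)=o(\sigma_i)$. This handles $F^{a_i}$ for $i\in\cI$.\qed

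\subsection{Proof of Lemma~\ref{lem:Q}}
Write $C=2K+R$, where $|R|\lesssim K^2+\delta^2$. By~\eqref{eq:two}, \eqref{eq:energy} and Lemma~\ref{lem:scale}, for bounded $a$,
\[
\lambda\sum_s\E\la\he_s,|R|\he_s\ra\lesssim\sigma\Theta+\sigma^2,\qquad\lambda\sum_s\E\la a(\he_s-1),K(a(\he_s-1))\ra\lesssim\sigma^2.
\]
Both are $o(\sigma\sigma_i)$. Expand $\he_s=1+(\he_s-1)$ and use $K\phi_i=\mu_i\phi_i$ and $K1=0$. The main term of $Q_s(\phi_i,\phi_j)$ is $2N\mu_i\ind_{\{i=j\}}$, and the main term of $Q_s(1,\phi_i)$ is $2\mu_i\la\phi_i,\he_s\ra$. The Cauchy--Schwarz inequality for $K$ bounds all other terms by the two estimates above. This proves the first two assertions.

For the third, we treat separately the mean of $Q_s(1,1)$ and the fluctuations of the two parts of
\[
C=2K_T+D,\qquad D:=2(K-K_T)+R.
\]

\emph{The mean.} We have $C=2\tK+(2\delta^2-\lambda)+2L-2(\delta^2+L)\tK$ and $\sum L=0$. Comparing~\eqref{eq:two} with~\eqref{eq:v}, and using $\sum|K|\le N\Theta$, we get
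\begin{equation}\label{eq:mean}
\E Q_s(1,1)=v'(u_s)+O\bigl((1+u)(\delta\Theta^2+\delta^2\cE_s)\bigr).
\end{equation}
After applying $\lambda\sum_s$, the error is $o(\sigma^2)$.

\emph{The long scales.} We have
\[
2\la\he_s,K_T\he_s\ra=\frac2N\sum_i\mu_i(1-\lambda_i)^T\la\phi_i,\he_s\ra^2.
\]
The terms with $i\notin\cI_k$ are nonnegative. By~\eqref{eq:modes}, after applying $\lambda\sum_s$ their total expectation is at most of order
\[
u^2\sum_{i\notin\cI_k}\mu_i^2(1-\lambda_i)^T+N\theta(T)\lambda\sum_sr_s.
\]
By (T1) and (T3), this is at most $\sigma^2(\sum_{i>k}\beta_i^2+o(1))$. The term with index $i\in\cI_k$, multiplied by $\lambda/\sigma^2$, equals $4t^{-1}(\beta_i^2+o(1))m_i(s)^2$. Its mean is given by~\eqref{eq:mi}.

\emph{The short scales.} It remains to prove
\begin{equation}\label{eq:goal}
\lambda\sum_s\E\bigl|\la\he_s,D\he_s\ra-\E\la\he_s,D\he_s\ra\bigr|=o(\sigma^2).
\end{equation}
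The kernel $D$ has bounded entries, and $\|D\|_1\lesssim T/g_0+S$. By Lemma~\ref{lem:four}, the left side of~\eqref{eq:goal} is
\[
O\bigl(ue^{2u}(T\Theta/g_0+\sqrt\delta\,\Theta^2)\bigr).
\]
In the middle regime and for critical sequences this is $o(u^2\Theta^2)$, by the choice of $T$.

For the other early sequences, with $f_s=1-\eta_s$, write
\[
\la\eta_s,D\eta_s\ra-\sum C=2\la\eta_s,(K-K_T)\eta_s\ra-2\pi(f_s)\sum C+\la f_s,Rf_s\ra.
\]
The first term on the right is nonnegative, and its mean is bounded using~\eqref{eq:near} and~\eqref{eq:Sigma}. For the other two we use
\[
\Bigl|\sum C\Bigr|\lesssim\sum|K|^3+\delta\Theta^2,\qquad\E f_s(x)\lesssim u,\qquad\E f_s(x)f_s(y)\lesssim u|K(x,y)|+u^2.
\]
These follow from the formula for $C$, \eqref{eq:v2} and~\eqref{eq:two}. Hence the left side of~\eqref{eq:goal} is at most of order
\[
u^2\sum_i\mu_i^2\bigl(1-(1-\lambda_i)^T\bigr)+u^2\sum|K|^3+u(\delta+u^2)\Theta^2.
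\]
The last two terms are $o(\sigma^2)$ by~\eqref{eq:sigma}. For $d=3$ the first is $o(u^2\Theta^2)$, because $T=o(n^2)$. For $d\ge4$ it is at most $u^2\Theta^2=o(\sigma^2)$.

For the other late sequences, we bound the off-diagonal terms of $\la\he_s,D\he_s\ra$ in absolute value. By~\eqref{eq:two}, their contribution to~\eqref{eq:goal} is
\[
O\bigl(uN(T+S)+Ne^{(1-c)u}\bigr)=o(\sigma^2),
\]
since $T\le u^3+1$. The diagonal terms add up to $D(x,x)\rho^{-2s}V_s$. By~\eqref{eq:modes} this has standard deviation $O(e^{u_s}\sigma)$. So the diagonal contributes $O(e^u\sigma)$, which is $o(\sigma^2)$ because $\sigma^2\gtrsim Ne^u\gg e^{2u}$.\qed

\section{Proofs of Main Results}\label{sec:main}
From now on, $t$ is again the running time of each walk. Listing the walks one after another gives a merged sequence of length $\ell(t+1)-1$. This changes $u=\ell t/H$ by $O(\lambda)$, which is harmless. It suffices to prove each convergence along a further subsequence of any given subsequence.

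\subsection{Proof of Theorem~\ref{thm:torus}}
By Lemma~\ref{lem:hit}, the hypothesis $\E V^{(\ell)}(t)\to\infty$ is equivalent to $Ne^{-u}\to\infty$. Also $u/\delta\asymp t/\Theta$.

Suppose first that $t/\Theta\to\infty$. Along a subsequence we are in one of the three regimes, and Proposition~\ref{prop:main} gives the variance. For $d\ge4$ we have $\mu_1=o(\Theta)$. So all the $\beta_i$ vanish and the limit is normal.

For $d=3$, index the eigenvalues by $w\in\Z^3\setminus\{0\}$. Then $\mu_w\sim3n^2/(\pi^2G(0)|w|^2)$. So the limit is $\sqrt p\,\chi+\sqrt{1-p}\,\xi_0$ with $p=\lim2u^2\Theta^2/v(u)$. It remains to check that
\begin{equation}\label{eq:v3}
v(u)\sim2u^2\Theta^2+N(\alpha_3'u\log n+e^u-1).
\end{equation}
By~\eqref{eq:gG} and~\eqref{eq:v2},
\[
v'(0)\sim2N\Bigl(\frac3{\pi G(0)}\Bigr)^34\pi\log n=\alpha_3'N\log n.
\]
For bounded $u$, the first sum in~\eqref{eq:v2} equals $2u^2\Theta^2+O(u^2N\log n)$. For $u\to\infty$, its entries with $|K|\le u^{-2}$ contribute $(2+o(1))u^2\Theta^2$. There are $O(u^6)$ other entries in each row. They contribute $(1+o(1))Ne^u$, with the main part coming from the diagonal. This proves~\eqref{eq:v3}.

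Now suppose that $t=O(\Theta)$. For $d=3$ this forces $p=0$. Lift the walks to $\Z^d$ and let $\mathcal R_1,\dots,\mathcal R_\ell$ be the sizes of the lifted ranges. These are independent and identically distributed. By~\cite{JO,JP}, $\var\mathcal R_1\asymp t\log t$ for $d=3$, $\var\mathcal R_1\asymp t$ for $d\ge4$, and $\mathcal R_1$ is asymptotically normal after standardization. We have
\[
0\le\sum_j\mathcal R_j-\bigl(N-V^{(\ell)}(t)\bigr)\le\sum_j\Delta_j+\sum_{i<j}\Delta_{ij}.
\]
Here $\Delta_j$ counts the time intervals over which the increment of the $j$-th lifted walk lies in $n\Z^d\setminus\{0\}$, and $\Delta_{ij}$ counts the pairs $(r,r')$ with $X_{r,i}=X_{r',j}$.

By~\eqref{eq:heat}, a given interval is counted with probability $O(1/N)$. Intervals that share no step are independent. Two overlapping intervals cut their union into three consecutive pieces, of lengths $a,b,a'\ge0$, the middle piece being their intersection. The longer outer piece belongs to only one of the intervals. Conditioning on all other steps, we see that both are counted with probability at most of order
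\[
N^{-1}\bigl((1+a\vee a')^{-d/2}+N^{-1}\bigr).
\]
Therefore
\[
\E\Delta_j^2\lesssim\frac{t^4}{N^2}+\frac{t^2}N\sum_{m\le t}(m+1)^{1-d/2}.
\]
The same bound holds for $\E\Delta_{ij}^2=N^{-1}\sum P^{|r_1-r_2|+|r_1'-r_2'|}(0,0)$, where the sum runs over four times up to $t$. As $t=O(\Theta)$, the bound is $O(t)$ for $d=3$ and $o(t)$ for $d\ge4$. In both cases it is $o(\var\mathcal R_1)$, which completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:process}}
The variance is given by Proposition~\ref{prop:main} in the middle regime. Fix $0<u_1<\dots<u_k$. Merge the walks by running each of them in turn up to time $\lfloor u_1H/\ell\rfloor$, then each up to time $\lfloor u_2H/\ell\rfloor$, and so on. The number of switches is bounded, and $\beta_i=u_kb_i/\sqrt{\bar v(u_k)}$. The functional part of Proposition~\ref{prop:main} and Brownian scaling give convergence of the finite-dimensional distributions. For $\ell=1$ they give the full statement.

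For general $\ell$ we use a theorem of Aldous~\cite[Proposition~1.2]{Al}. It states that martingales converge in $D[0,\infty)$ if they are uniformly integrable at each time and their finite-dimensional distributions converge to those of a continuous process.

Let $\eta_s$ now be the indicator of the set left vacant by all the walks at their common time $s=O(H)$. The bound~\eqref{eq:sup} still holds for $\kappa=\max_s\|K\eta_s\|_\infty$, since its proof used only monotonicity and~\eqref{eq:two}. Put
\[
W_s:=\sum_x\eta_s(x)\prod_{j\le\ell}\bigl(1-K(x,X_{s,j})\bigr).
\]
By~\eqref{eq:green},
\[
\E(W_{s+1}\mid\mathcal F_s)=\sum_x\eta_s(x)\prod_{j\le\ell}\bigl(\rho-K(x,X_{s,j})\bigr),
\]
where $\mathcal F_s$ is now the filtration of all the walks. Expand the products. Terms with one factor $K$ are $O(\kappa)$, and terms with at least two are $O(S)$ by Cauchy--Schwarz. Hence
\[
W_s=V^{(\ell)}(s)+O(\kappa+S),\qquad\E(W_{s+1}\mid\mathcal F_s)=\rho^\ell W_s+O(\lambda(\kappa+S)).
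\]
So $\rho^{-\ell s}(V^{(\ell)}(s)-\E V^{(\ell)}(s))/\Theta$ differs from a martingale by a process whose supremum on bounded multiples of $H$ tends to zero in $L^2$. This martingale is bounded in $L^2$, and Aldous's theorem applies.\qed

\subsection{Proof of Corollary~\ref{cor:torus}}
For fixed $w$ we have $\lambda_w\sim\pi^2|w|^2/(dn^2)$. For $d=2$ we have $g_0\sim(4/\pi)\log n$, so $\lambda_1H\to\infty$ in every dimension $d\ge2$.

For $d=2,3$, dominated convergence shows that $b_w$ is proportional to $|w|^{-2}$ and that $\sum b_w^2=1$. For $d\ge4$ all the $b_w$ vanish. For fixed $u$, \eqref{eq:v2} gives $v(u)=2u^2\Theta^2+O(\sum|K|^3)$. The error is $o(\Theta^2)$ for $d=3,4$ by~\eqref{eq:gG}. For $d=2$, the Hausdorff--Young inequality gives
\[
\sum|K|^3\le N^2\Bigl(\sum_w(\mu_w/N)^{3/2}\Bigr)^2\lesssim N^2(\log n)^{-3}=o(\Theta^2).
\]
Thus $\bar v(u)=2u^2$ for $2\le d\le4$. For $d\ge5$, \eqref{eq:gG} shows that $K(0,\cdot)\to G/G(0)$ in $\ell^2$. Then~\eqref{eq:v2} gives $v(u)/N\to v_d(u)$. Now apply Theorem~\ref{thm:process}.\qed

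\subsection{Proof of Theorem~\ref{thm:iff}}
Condition~\eqref{eq:crit} says that $\mu_1=o(\Theta)$. Since $\Theta^2\le\mu_1N$, it implies $\delta\to0$. Proposition~\ref{prop:main} then applies with all $\beta_i=0$, and the limit is normal.

Conversely, suppose that $\mu_1\ge c\Theta$ along a subsequence. If $\delta\to0$ along a further subsequence, then $\beta_1>0$. The limit in Proposition~\ref{prop:main} has third cumulant $8\sum\beta_i^3>0$, so it is not normal.

Otherwise $\lambda_1H$ is bounded along the subsequence. As $\lambda_1H\ge1$, we then have $\lambda_1t\asymp1$. We show that $\var V^{(\ell)}(t)\gtrsim N^2$. This makes $V^*(t)$ uniformly bounded, which excludes a normal limit.

Fix a vertex $o$. The representation~\eqref{eq:mix} for $A=\{o\}$ holds without any assumption on $\delta$, with $\lambda_A=\lambda$ and $\int(\lambda/\gamma)^2d\nu_A\le2$. Hence
\begin{equation}\label{eq:mass}
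\nu_A\{\gamma:\tfrac12\le\lambda/\gamma\le8\}\ge\tfrac1{32}.
\end{equation}
In particular $\pr(\tau(\{o\})>t)\ge c$. Conditioning on the first walk gives $\var V^{(\ell)}(t)\gtrsim\var V^{(1)}(t)$, so we may take $\ell=1$.

Let $\Pi$ be the orthogonal projection onto the eigenspace of $\lambda_1$, and put $\Psi:=\Pi(X_0,X_t)/\Pi(o,o)$. Then $|\Psi|\le1$ and $\E\Psi=(1-\lambda_1)^t$. The variable $V^{(1)}(t)$ equals $N-t-1$ plus the number of pairs $r<r'\le t$ such that $r'$ is the first return to $X_r$ after time $r$. Conditionally on this event for a given pair, reversibility shows that $\Psi$ has mean $(1-\lambda_1)^{t-(r'-r)}$. Writing $\tau^+$ for the return time to $o$, we obtain
\begin{align*}
\cov(V^{(1)}(t),\Psi)&=\sum_{s=1}^t(t+1-s)\,\pr_o(\tau^+=s)\bigl((1-\lambda_1)^{t-s}-(1-\lambda_1)^t\bigr)\\
&\gtrsim\sum_{s\le j}s\,\pr_o(\tau^+=s),\qquad j:=\lfloor t/2\rfloor.
\end{align*}
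By reversibility, $\pr_o(\tau^+>s)=N\pr(\tau(\{o\})=s)$. So~\eqref{eq:mix} and~\eqref{eq:mass} give
\[
\sum_{s\le j}s\,\pr_o(\tau^+=s)\ge N\int\bigl(1-(1-\gamma)^j-j\gamma(1-\gamma)^{j-1}\bigr)\,d\nu_A(\gamma)\gtrsim N.
\]
Since $|\Psi|\le1$, it follows that $\var V^{(1)}(t)\gtrsim N^2$.\qed

\section{Discussion and Further Questions}\label{sec:disc}
\begin{enumerate}
\item Our proofs give no rate of convergence. For $d=4$ the lowest modes have relative size $(\log n)^{-1/2}$, so we expect only a logarithmic rate when $t\asymp n^4$.
\item Outside the tori of dimension $d\ge3$, we have treated only times of order $H$. On $\Z_n^2$ the quantity $u\delta$ is no longer small at a positive fraction of the cover time, and a different limit should appear there.
\item Dey and Kim also computed the covariances of the numbers of vertices visited by exactly a given subset of the walks. We have not treated the joint limit law of these counts.
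\end{enumerate}

\end{document}
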